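# Leray's third Cauchy–Fantappiè formula by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joiţa and Lárusson gave a necessary condition and a sufficient condition for Leray's third Cauchy–Fantappiè formula to hold, and showed that the sufficient condition is also necessary on contractible domains. We deduce their whole theorem from one application of Stokes' theorem, which gives the exact error in the formula. A separate short argument shows that the sufficient condition is necessary on every domain.

## 1. The theorem, and what is new

Let $X\subset\mathbb C^n$ be a domain, $n\ge1$, let $z\in X$, and let $f$ be holomorphic on $X$. Put $Y=\mathbb P^n\times X$ and $\xi\cdot x=\xi_0+\xi_1x_1+\dots+\xi_nx_n$. Consider the hypersurfaces
$$P=\{(\xi,x):\xi\cdot z=0\}\cong\mathbb P^{n-1}\times X,\qquad Q=\{(\xi,x):\xi\cdot x=0\}.$$
In the coordinates $y_k=\xi_k/(\xi\cdot z)$ on $Y\setminus P\cong\mathbb C^n\times X$, Leray's forms are
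$$\Phi=\omega'(y)\wedge dx,\qquad \Psi=dy\wedge dx.$$
Here $dx=dx_1\wedge\dots\wedge dx_n$, likewise $dy$, and
$$\omega'(y)=\sum_{k=1}^n(-1)^{k-1}y_k\,dy_1\wedge\dots\wedge\widehat{dy_k}\wedge\dots\wedge dy_n.$$
Since $df\wedge dx=0$,
$$d(f\Phi)=nf\Psi.\tag{1}$$

Let $S\subset Y$ be a closed smooth complex hypersurface such that $P,Q,S$ are in general position. Homology and cohomology have complex coefficients. As usual, $(P,S)$ stands for $(P,P\cap S)$, and similarly for other pairs.

The fibre $b\cong\mathbb P^{n-1}$ of $P$ over $z$ is a cycle in $P\cap Q$; its orientation is fixed in §2. Call a class $\gamma\in H_{2n-1}(P,Q\cup S)$ *admissible* if the boundary map
$$H_{2n-1}(P,Q\cup S)\longrightarrow H_{2n-2}(P\cap Q,S)$$
sends it to the class of $b$. We assume throughout that an admissible class exists. This is the *topological condition* of [JL].

Leray's *third Cauchy–Fantappiè formula* [L] is the assertion
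$$f(z)=\frac{n!}{(2\pi i)^{n-1}}\int_\gamma\operatorname{Res}_{(P,Q\cup S)}f\Psi\qquad\text{for every admissible }\gamma.\tag{F}$$
Joiţa and Lárusson discovered that (F) can fail. Write
$$r=\operatorname{Res}_{P\cap S}f\Phi\in H^{2n-2}(P\cap S).$$
Their main result is the following.

**Theorem 1** (Joiţa–Lárusson [JL]).

* (a) *If* (F) *holds, then $\operatorname{Res}_{(P,S)}f\Psi=0$ in $H^{2n-1}(P,S)$.*
* (b) *If $r=0$, then* (F) *holds.*
* (c) *If $X$ is contractible and* (F) *holds, then $r=0$.*

They also note that in (c) it suffices for $H_{2n-2}(P)$ and $H_{2n-2}(P\cap Q)$ to be one-dimensional. I know of no stronger result and no other proof in the literature.

The proof in [JL] works in relative cohomology. It splits $d(f\Phi)$ into two relative coboundaries, one from $Q$ and one from $S$, and applies Leray's rules for commuting residues with the maps in long exact sequences. For (c), it builds a diagram of nine cohomology groups, proves that its middle square anticommutes, adds a further anticommuting square of residues, and chases the diagram.

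**What is new.** Section 3 gives a direct proof of all of Theorem 1. The insight that the error in (F) comes from $S$ is due to [JL]. We compute that error on a chain, where it is simply a period of $r$. The proof uses no exact sequence, no diagram, no commutation rule for residue classes, and no result of [JL]. Its inputs are the theorems of Stokes and de Rham, the description of residues by tubes, and the classical Cauchy–Leray formula. The original proof rests on these as well.

The computation also leads to a stronger theorem, proved in §4.

**Theorem 2.** *For every domain $X$, formula* (F) *holds if and only if $r=0$.*

## 2. The standard definitions

**Relative classes.** We use smooth singular chains. The groups $H_*(P,Q\cup S)$ are computed from chains in $P$ modulo sums of chains in $P\cap Q$ and chains in $P\cap S$. The boundary map of §1 keeps the $Q$-part of the boundary. By de Rham's theorem, a cohomology class, absolute or relative, is the same thing as a linear functional on the corresponding homology group.

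**Tubes.** By general position, $P$ has a tubular neighbourhood whose normal discs lie in $Q$ over $P\cap Q$ and in $S$ over $P\cap S$ (see [HN, §6] or the Appendix). The *tube* $\delta c\subset Y\setminus P$ over a chain $c$ in $P$ is obtained by replacing each point with the boundary circle of its disc. Thus the tube over a chain in $P\cap Q$ lies in $Q$, and likewise for $S$.

Over a simplex $\Delta$, the tube is parametrized and oriented as $S^1\times\Delta$. Since $\partial(S^1\times\Delta)=-S^1\times\partial\Delta$,
$$\partial\delta c=-\delta\partial c.\tag{2}$$

**Residues.** Leray's residue class of a closed form $\psi$ is characterized by
$$\int_c\operatorname{Res}\psi=\frac1{2\pi i}\int_{\delta c}\psi\tag{3}$$
for all cycles $c$ of the relevant kind, absolute or relative [L]. This can be taken as its definition.

The form $f\Psi$ is holomorphic of top degree on $Y\setminus P$, so it is closed and restricts to zero on $Q\setminus P$ and $S\setminus P$. It therefore has residues on $(P,Q\cup S)$ and on $(P,S)$. The form $f\Phi$ is holomorphic of top degree on $Q\setminus P$ and on $S\setminus P$, so it is closed there, and $r$ is defined.

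**The Cauchy–Leray formula.** As in [JL], orient $b$ so that $i^{-n}\int_{\delta b}\Phi<0$. Then $-\delta b$ is the cycle in the classical Cauchy–Leray formula [L, §56], which reads
$$f(z)=-\frac{(n-1)!}{(2\pi i)^n}\int_{\delta b}f\Phi.\tag{4}$$
This formula does not involve $S$. Its short proof is recalled in the Appendix.

## 3. Proof of Theorem 1

Let $A$ be the set of $(2n-2)$-cycles in $P\cap S$ that are homologous to $b$ in $P$. The admissible classes are exactly the classes of chains $c$ in $P$ with
$$\partial c=b-a,\qquad a\in A.$$
Indeed, the class of such a chain is admissible. Conversely, if $[c']$ is admissible, then by definition $\partial c'=b+\partial e-a$ for some chains $e$ in $P\cap Q$ and $a$ in $P\cap S$. Then $c=c'-e$ represents the same class, and $a=b-\partial c\in A$. In particular, $A$ is not empty.

For such a chain $c$, Stokes' theorem on $\delta c$, with (1) and (2), gives
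$$n\int_{\delta c}f\Psi=\int_{\partial\delta c}f\Phi=-\int_{\delta b}f\Phi+\int_{\delta a}f\Phi.$$
Multiply by $(n-1)!/(2\pi i)^n$ and use (3) and (4):
$$\boxed{\ \frac{n!}{(2\pi i)^{n-1}}\int_c\operatorname{Res}_{(P,Q\cup S)}f\Psi=f(z)+\frac{(n-1)!}{(2\pi i)^{n-1}}\int_a r.\ }\tag{5}$$
Every $a\in A$ arises from some $c$. Hence **(F) holds if and only if $\int_a r=0$ for all $a\in A$.** This proves (b).

Now assume (F), and fix $c$ and $a$ as above.

To prove (a), let $e$ be any $(2n-1)$-chain in $P$ with boundary in $S$. Both $[c]$ and $[c+e]$ are admissible. Subtracting the two instances of (F) gives $\int_{\delta e}f\Psi=0$. So all periods of $\operatorname{Res}_{(P,S)}f\Psi$ vanish, and this class is zero.

To prove (c), let $v$ be a cycle in $P\cap S$ that is homologous in $P$ to $\lambda b$, with $\lambda\in\mathbb C$. Both $a$ and $v+(1-\lambda)a$ belong to $A$, so $r$ has integral zero over each. Therefore
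$$\int_v r=0\quad\text{whenever $v$ is homologous in $P$ to a multiple of }b.\tag{6}$$
If $X$ is contractible, then the inclusion $b\subset P$ is a homotopy equivalence, so $[b]$ spans $H_{2n-2}(P)$. Thus (6) applies to every $(2n-2)$-cycle in $P\cap S$, and $r=0$. ∎

*A check on signs.* Take $X=\mathbb C$, $z=0$, $\eta=\xi_0/\xi_1$ and $S=\{t\eta+x=1\}$, with $t\in\mathbb C$. Then $P\cap S$ is the point $x=1$, and $\Phi=dx/\eta=-t\,d\eta/\eta$ on $S$. The right side of (5) is $f(0)-tf(1)$. This agrees with the direct calculation of the left side in [JL, Example A].

## 4. Removing contractibility: proof of Theorem 2

This section is not needed for Theorem 1. It uses the following standard facts; see [BT, §§5–6] for Thom classes and the Künneth formula.

A closed complex submanifold $\iota:M\hookrightarrow N$ of codimension $q$ has a class $[M]\in H^{2q}(N)$ and a Gysin map $\iota_!:H^k(M)\to H^{k+2q}(N)$. Gysin maps respect composition and satisfy
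$$\iota_!(\kappa|_M)=\kappa\,[M]\qquad\text{for }\kappa\in H^*(N).$$
The class of a transverse intersection is the product of the classes. For $q=1$, residues lie in the kernel of $\iota_!$, by the Leray–Gysin exact sequence
$$H^{k+1}(N\setminus M)\xrightarrow{\operatorname{Res}}H^k(M)\xrightarrow{\ \iota_!\ }H^{k+2}(N).$$

Let $h=[P]\in H^2(Y)$ be the hyperplane class. By the Künneth formula, $H^*(Y)$ is free over $H^*(X)$ with basis $1,h,\dots,h^n$, and $H^*(P)$ is free with basis $1,h,\dots,h^{n-1}$.

*Proof of Theorem 2.* By Theorem 1(b), it remains to assume (F) and show that $r=0$.

Statement (6) was proved for arbitrary $X$. It says that the functional $r$ vanishes on the kernel of
$$H_{2n-2}(P\cap S)\longrightarrow H_{2n-2}(P)/\mathbb C[b].$$
By linear algebra, $r$ is the restriction of a class in $H^{2n-2}(P)$ whose integral over $b$ is zero. Up to sign, that integral is the coefficient of $h^{n-1}$. Hence $r=\kappa|_{P\cap S}$ for a class
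$$\kappa=\sum_{j=0}^{n-2}\kappa_jh^j\in H^{2n-2}(Y),\qquad \kappa_j\in H^{2n-2-2j}(X),$$
where the sum is empty if $n=1$.

Write $[S]=mh+u$ with $m\in\mathbb Z$ and $u\in H^2(X)$. Since $r$ is a residue, its Gysin image in $S$ is zero, and so is its Gysin image in $Y$. That is,
$$0=\kappa\,[P\cap S]=\kappa\,h\,(mh+u)\qquad\text{in }H^*(Y).\tag{7}$$

Suppose first that $m\ne0$. The right side of (7) is a polynomial in $h$ of degree at most $n$, so all its coefficients vanish. If $\kappa$ were nonzero, one of these coefficients would be $m$ times the leading coefficient of $\kappa$, which is nonzero. Thus $\kappa=0$ and $r=0$.

Suppose now that $m=0$. The line bundle $\mathcal O(S)$ has degree zero on each $\mathbb P^n\times\{x\}$. It is therefore trivial there, and the section defining $S$ vanishes on that fibre either everywhere or nowhere. So $S=\mathbb P^n\times S_0$ for a smooth hypersurface $S_0\subset X$. The holomorphic $n$-form $dx$ restricts to zero on $S_0$. Hence $\Phi$ restricts to zero on $S\setminus P$, and again $r=0$. ∎

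## Appendix. The two classical facts used in §2

These arguments are standard and are included only for completeness.

**The adapted tubular neighbourhood.** Cover $Y$ by charts in which each of $P,Q,S$ is a coordinate hyperplane or is absent. Each chart provides a flat connection. Along $P$, it also provides a lift of the normal bundle $TY|_P/TP$ to $TY|_P$, in the coordinate direction transverse to $P$. Average the connections, and the lifts, with a partition of unity.

For the resulting connection, $Q$ and $S$ are totally geodesic. The resulting lift $\nu$ is tangent to $Q$ over $P\cap Q$ and to $S$ over $P\cap S$. So $\exp\circ\,\nu$, restricted to a small disc bundle, is the required tubular neighbourhood.

**Formula (4).** Translate so that $z=0$, and take $\varepsilon>0$ small. For a unit vector $w\in\mathbb C^n$, the disc
$$\{([-t:\bar w_1:\dots:\bar w_n],\,tw):|t|\le\varepsilon\}$$
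lies in $Q$ and depends only on the line $\mathbb Cw$. It meets $P$ only at its centre, and does so transversally. These discs form a normal disc bundle over $b$. Hence $\delta b$ is homologous in $Q\setminus P$ to the suitably oriented boundary of this bundle,
$$M=\{|x|=\varepsilon,\ y=-\bar x/\varepsilon^2\}.$$
On $M$ we have $\Phi=(-1)^n\varepsilon^{-2n}\omega'(\bar x)\wedge dx$. Stokes' theorem on the ball and the mean value property give
$$\int_{\delta b}f\Phi=\pm\frac{n}{\varepsilon^{2n}}\int_{|x|<\varepsilon}f\,d\bar x\wedge dx=\pm\, n\,(2i)^n\frac{\pi^n}{n!}f(0)=\pm\frac{(2\pi i)^n}{(n-1)!}f(0).$$
The final sign does not depend on $f$, and the orientation of $b$ was chosen to make it negative. This is (4).
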